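\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\title[Expansion of asymptotically conical K\"ahler metrics]{A Short Proof of the Expansion Theorem for Asymptotically Conical K\"ahler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yao proved that a scalar-flat K\"ahler metric asymptotic to a Ricci-flat K\"ahler cone of complex dimension $n$ differs from the cone metric by an explicit term of order $r^{2-2n}$, proportional to the mass. We give a short proof based on the maximum principle. It needs neither a weighted $dd^c$ lemma nor the mass formula, and it improves the remainder. The same estimate treats the other half of Yao's theorem, on cohomologous metrics with equal scalar curvature. The decay asserted there holds exactly when the total scalar curvatures also agree, and an example shows that this condition is not automatic.
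\end{abstract}

\maketitle

\section{Introduction and Statement of Main Theorems}

A spatial Schwarzschild metric of real dimension $N$ approaches the Euclidean metric like $r^{2-N}$, with a coefficient proportional to its mass. Bartnik \cite{Ba} and Chru\'sciel \cite{Ch} showed that the ADM mass already makes sense at any decay rate faster than $r^{(2-N)/2}$. One may ask whether a scalar-flat K\"ahler metric with only this weak decay must have an expansion of Schwarzschild type.

For asymptotically locally Euclidean (ALE) metrics given by a potential at infinity, such an expansion is due to Arezzo--Pacard \cite[Lemma 7.2]{AP}. That its coefficient is the mass goes back to LeBrun and Rollin--Singer; see \cite[Theorem 2.2]{AC}. Hein--LeBrun \cite{HL} constructed good charts under weak decay and found a formula for the mass. The general asymptotically conical (AC) theorem is due to Yao \cite[Theorem D]{Y1}, and it is an input to the recent uniqueness theorem \cite{Y2}. Its proof solves the Hodge Laplacian on $1$-forms by separation of variables, classifies homogeneous harmonic $1$-forms, deduces two $dd^c$ lemmas, and extends the mass formula to cones. We give a proof without these steps.

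Let $(C_L,g_0,J_0)$ be a Ricci-flat K\"ahler cone of complex dimension $n\geq2$, with closed connected link $L$ and $g_0=dr^2+r^2g_L$. We take $d^cf=-df\circ J$, so that $dd^c=2i\partial\bar\partial$, and write $d_0^c$ for the operator of $J_0$. The K\"ahler form of the cone is $\omega_0=g_0(J_0\cdot,\cdot)=\frac14dd_0^cr^2$. The symbols $\nabla$, $\tr$, $\dv$ and $\Delta=\tr\nabla^2$ refer to $g_0$, and $\dv$ contracts the first slot. We write $T=O_\ell(r^{-a})$ if $T$ lies in the weighted H\"older space $C^{\ell,\alpha}_{-a}$ for large $r$, where $\alpha\in(0,1)$ is fixed.

Fix $k\geq2$ and $\tau>n-1$. A smooth K\"ahler structure $(g,J)$ on an \emph{end} $\{r\geq r_0\}\subset C_L$ is \emph{AC} if
\begin{equation}\label{ac}
g-g_0=O_k(r^{-\tau}),\qquad |J-J_0|\to0,
\end{equation}
and its scalar curvature $R$ is integrable. Integrating $\nabla(J-J_0)=(\nabla-\nabla^g)J$ along rays then gives $J-J_0=O_k(r^{-\tau})$. An \emph{AC K\"ahler manifold} $X$ is a connected K\"ahler manifold with a chart identifying the complement of a relatively compact open set with such an end.

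For a symmetric $2$-tensor $h$, put
\begin{equation}\label{mass}
\m(h)=\frac1{2(2n-1)\vol(L)}\lim_{t\to\infty}\int_{\{r=t\}}(\dv h-d\tr h)(\partial_r).
\end{equation}
The \emph{mass} of $g$ is $\m(g)=\m(g-g_0)$. Finally, let
\[
G=\frac{2n-1}{2(4-2n)(n-1)}\,r^{4-2n}\quad(n\geq3),\qquad G=\frac32\log r\quad(n=2),
\]
extended smoothly over $X$. In both cases
\begin{equation}\label{G}
\Delta G=\frac{2n-1}{n-1}\,r^{2-2n}.
\end{equation}

Our tool is a statement about the end alone.

\begin{mtheorem}[comparison theorem]\label{comp}
Let $(g_1,J_1)$ and $(g_2,J_2)$ be AC K\"ahler structures on an end, with $R_1=R_2$. If $J_2-J_1=O_k(r^{-\mu})$ with $2n-2<\mu\leq2n-1$, then
\[
\omega_2-\omega_1=\m(g_2-g_1)\,dd_0^cG+O_k(r^{-\mu}).
\]
\end{mtheorem}

The two halves of the expansion theorem come from the cases $J_1=J_2$ and $(g_1,J_1)=(g_0,J_0)$.

\begin{mtheorem}[expansion theorem]\label{main}
Let $(X,J)$ be an AC K\"ahler manifold.
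\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $\omega_1,\omega_2$ be AC K\"ahler forms on $(X,J)$ with $[\omega_1]=[\omega_2]$ and $R_1=R_2$. Then $\omega_2=\omega_1+dd^c\varphi$ with $\varphi=mG+O_{k+1}(r^{3-2n})$, where
\begin{equation}\label{mdiff}
m=\m(g_2)-\m(g_1)=\frac1{2(2n-1)\vol(L)}\int_X(R_2\,dV_2-R_1\,dV_1).
\end{equation}
If $J-J_0=O_{k+1}(r^{-\tau})$, the remainder is $O_{k+2}(r^{3-2n})$.
\item Let $\omega$ be a scalar-flat AC K\"ahler form, and let $J-J_0=O_k(r^{-\sigma})$ with $\sigma>2n-2$. Then
\[
\omega=\tfrac14dd_0^cr^2+\m(g)\,dd_0^cG+O_k(r^{-\min\{\sigma,\,2n-1\}}).
\]
The same holds with $d^c$ for $d_0^c$ and $O_{k-1}$ for $O_k$.
\item Suppose that the cone is flat, as it always is when $n=2$. Then every scalar-flat AC K\"ahler metric has a chart, with the same mass, in which \textup{(ii)} applies with $\sigma=2n-1$. In particular, for $n=2$,
\[
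\omega=\tfrac14dd^cr^2+\tfrac32\m(g)\,dd^c\log r+O(r^{-3}).
\]
\end{enumerate}
\end{mtheorem}

In \cite{Y1} the remainders are $O(r^{2-2\tilde\tau})$ in (i) and $O(r^{-2\tilde\tau})$ in (ii), for some $\tilde\tau>n-1$ depending on $\tau$ and $L$; in (ii) with $n=2$, $\tilde\tau=\min\{\tau,3/2\}$. Our exponents are at least as good and depend on neither $\tau$ nor $L$. The statement also differs from \cite[Theorem D]{Y1} in three ways. We refer throughout to the arXiv version of that paper.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Part (i) is stated there without the term $mG$. \emph{In that generality it is false} (Example \ref{counter}), because $R_1=R_2$ does not imply $\int R_1dV_1=\int R_2dV_2$. By Theorem \ref{main}, the conclusion of \cite{Y1} holds if and only if these integrals agree, and then with $\tilde\tau=n-\frac12$. This includes the scalar-flat case, which is the one used in \cite{Y2}.
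\item For $n=2$ the rate $\min\{\tau,3/2\}$ can fail in a given chart (Example \ref{chart}). The proof in \cite{Y1} passes to a chart with $\sigma=3$, taken from \cite[Proposition 4.5]{HL}. Part (ii) applies to charts with $\sigma=3$, and part (iii) constructs one directly.
\item The mass terms are those of \cite{Y1}. The leading term, printed there as $\frac12dd^cr^2$, is $\omega_0$. We read the decay conditions in H\"older spaces, as the proofs in \cite{Y1} do. To control $k+2$ derivatives of $\varphi$ we ask for $k+1$ derivatives of $J$, since $dd^c$ differentiates $J$ once. If the bound on $J-J_0$ in (ii) is known only pointwise and $k$ is large, interpolation with $J-J_0=O_k(r^{-\tau})$ gives $J-J_0=O_2(r^{-\sigma'})$ for some $\sigma'>2n-2$, so (ii) still applies.
\end{enumerate}

The idea is to estimate the $2$-form $\omega_2-\omega_1$ before looking for a potential. Its trace is almost harmonic, which produces the mass term. What remains is closed and almost coclosed. Contracting it with $r\partial_r$ gives an almost harmonic $1$-form, and the maximum principle applies to $1$-forms because the cone is Ricci-flat.

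Barrier arguments of this kind are classical; see for instance \cite{BKN}. Harmonic coordinates, and reading the mass from the trace of the metric, come from \cite{Ba}. The integration by parts in (i) is that of Joyce \cite[Theorem 8.4.4]{Jo}, used also in \cite{CH,Y1}. The general $dd^c$ lemmas, mass formula and positive mass theorem of \cite{Y1} are neither used nor reproved here.

\section{Preliminaries on Analysis}

We use the K\"ahler identities and the following standard facts. Since $\Ric g_L=(2n-2)g_L$, Bochner's theorem gives $b_1(L)=0$. By the Lichnerowicz--Obata theorem \cite{Ob}, the nonzero eigenvalues of the Laplacian on functions on $L$ are at least $2n-1$, with equality only if $L$ is the unit sphere and the eigenfunction is linear. Finally, interior estimates on rescaled annuli give
\begin{equation}\label{schauder}
\|T(r,\cdot)\|=O(r^{-a}),\quad \Delta T=O_{k-2}(r^{-a-2})\quad\Longrightarrow\quad T=O_k(r^{-a}),
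\end{equation}
and likewise for the Hodge Laplacian. Here $\|T(r,\cdot)\|$ is the norm of $|T|_{g_0}(r,\cdot)$ in $L^2(L,g_L)$.

\subsection{The Laplacian on the cone}
All tensors in this subsection are defined on an end. Let $\nabla'$ be the part of $\nabla$ tangent to the level sets of $r$.

\begin{lem}\label{barrier}
Let $a>0$ and $\lambda\geq0$ satisfy $a(a+2-2n)<\lambda$. Let $T$ be a tensor tending to $0$ at infinity, with $\|\nabla'T\|^2\geq\lambda r^{-2}\|T\|^2$ for each $r$. If $\Delta T=O_{k-2}(r^{-a-2})$, then $T=O_k(r^{-a})$.
\end{lem}

\begin{proof}
Put $f(r)=\|T(r,\cdot)\|$ and $P=\partial_r^2+(2n-1)r^{-1}\partial_r$. Integrate
\[
\tfrac12\Delta|T|^2=|\nabla_{\partial_r}T|^2+|\nabla'T|^2+\langle\Delta T,T\rangle
\]
over $L$. Where $f>0$, the left side gives $fPf+(f')^2$, and $|f'|\leq\|\nabla_{\partial_r}T\|$. Hence $(P-\lambda r^{-2})f\geq-Cr^{-a-2}$ there. On the other hand,
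\[
(P-\lambda r^{-2})r^{-a}=-\big(\lambda-a(a+2-2n)\big)r^{-a-2}.
\]
So for large $A$ the function $f-Ar^{-a}$ is negative at the inner boundary, tends to $0$, and has no positive maximum. Thus $f\leq Ar^{-a}$, and \eqref{schauder} applies.
\end{proof}

\begin{lem}\label{function}
Let $2n-2<\mu\leq2n-1$ and $\nu>\mu$. Let $u$ be a function tending to $0$ at infinity, with
\[
\Delta u=\dv\dv S+O_{k-2}(r^{-\nu-2})
\]
for a $2$-tensor $S=O_k(r^{-\mu})$. Then $u=cr^{2-2n}+O_k(r^{-\mu})$ for a constant $c$.
\end{lem}

\begin{proof}
Note that $\Delta u=O_{k-2}(r^{-\mu-2})$. Write $u=u_0(r)+\sum_ju_j(r)Y_j+u^\perp$, where the $Y_j$ are an orthonormal basis of the eigenfunctions on $L$ with eigenvalue $2n-1$, and $u^\perp$ is orthogonal to $1$ and the $Y_j$ for each $r$. This splitting commutes with $\Delta$. Lemma \ref{barrier}, with $a=\mu$ and some $\lambda>2n-1$, gives $u^\perp=O(r^{-\mu})$. Integrating $(r^{2n-1}u_0')'=O(r^{2n-3-\mu})$ twice gives $u_0=cr^{2-2n}+O(r^{-\mu})$.

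The $Y_j$ occur only when $L$ is the sphere. Then $x=rY_j$ is linear, so $x\dv\dv S=\dv\big(x\dv S-S(\cdot,\nabla x)\big)$. Green's formula and the divergence theorem give
\[
t^{2n+1}(u_j/t)'=C+\int_{\{r_0<r<t\}}x\,\Delta u=O(t^{2n-1-\mu}).
\]
Integrating from infinity, $u_j=O(r^{-\mu})$. Now apply \eqref{schauder} to $u-cr^{2-2n}$.
\end{proof}

The next lemma takes the place of the $dd^c$ lemmas.

\begin{lem}\label{twoform}
Let $2n-2<\mu\leq2n-1$. Let $\gamma$ be a closed $2$-form with $\gamma=O_k(r^{-a})$ for some $a>n-1$. If $\dv\gamma=O_{k-1}(r^{-\mu-1})$, then $\gamma=O_k(r^{-\mu})$.
\end{lem}

\begin{proof}
Let $E=r\partial_r$, so that $\nabla E=\mathrm{id}$ and $\Lie_Eg_0=2g_0$. The $1$-form $\beta=\iota_E\gamma$ tends to $0$, since $a>1$. We have
\[
d\beta=\Lie_E\gamma,\qquad \dv\beta=-\iota_E\dv\gamma,\qquad \dv\Lie_E\gamma=\Lie_E\dv\gamma+2\dv\gamma.
\]
As the cone is Ricci-flat, Bochner's formula gives
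\[
\Delta\beta=\dv d\beta+d\dv\beta=\iota_E\,d\dv\gamma+2\dv\gamma=O_{k-2}(r^{-\mu-1}).
\]
Differentiating $\beta(E)=0$ gives $(\nabla_Y\beta)(E)=-\beta(Y)$, so $|\nabla'\beta|\geq|\beta|/r$. Since $(\mu-1)(\mu+1-2n)\leq0$, Lemma \ref{barrier} applies with $\lambda=1$ and gives $\beta=O_k(r^{1-\mu})$.

Hence $\Lie_E\gamma=O_{k-1}(r^{-\mu})$. Because $\mu>2$, this can be integrated to infinity along the flow of $E$. We obtain
\[
\gamma=\gamma_\infty+O_{k-1}(r^{-\mu}),
\]
where $\gamma_\infty$ is closed and invariant under dilations, so that $|\gamma_\infty|$ is homogeneous of degree $-2$. If $n\geq3$, then $a>2$ and $\gamma_\infty=0$. If $n=2$, then $\iota_E\gamma_\infty$ and $\dv\gamma_\infty$ decay faster than their homogeneity allows, so they vanish. Thus $\gamma_\infty$ is the pullback of a harmonic $2$-form on the $3$-manifold $L$, and it vanishes because $b_2(L)=b_1(L)=0$. The last derivative follows from \eqref{schauder}, since the Hodge Laplacian of $\gamma$ is $-d\dv\gamma$.
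\end{proof}

\subsection{The Laplacian on AC manifolds}
The following fact is well known; see \cite[Section 2.2]{CH}. We include the proof.

\begin{lem}\label{solve}
Let $(X,g)$ be a connected Riemannian manifold as above, with $g-g_0=O_k(r^{-\tau})$, and let $0<a<2n-2$. For each smooth $f=O_{k-1}(r^{-a-2})$ on $X$ there is a unique $\psi=O_{k+1}(r^{-a})$ with $\Delta_g\psi=f$.
\end{lem}

\begin{proof}
For $r\geq r_1\gg1$ we have $\Delta_gr^{-a}\leq-cr^{-a-2}$ with $c>0$. Solve $\Delta_g\psi_j=f$ on $\{r\leq j\}$ with zero boundary values, and let $M_j=\max_{r\leq r_1}|\psi_j|$. The maximum principle gives $|\psi_j|\leq C(1+M_j)r^{-a}$ for $r\geq r_1$. If $M_j$ were unbounded, a subsequence of $\psi_j/M_j$ would converge to a nonzero harmonic function tending to $0$, which is impossible. So a subsequence of $\psi_j$ converges to a solution, and Schauder estimates bound its derivatives. Uniqueness follows from the maximum principle.
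\end{proof}

\section{Proof of the Comparison Theorem}

We first prove a linear version.

\begin{lem}\label{linear}
Let $2n-2<\mu\leq2n-1$ and $\nu>\mu$. Let $h$ be a symmetric $2$-tensor and $\gamma$ a closed $2$-form on an end, both $O_k(r^{-\tau})$, with
\begin{equation}\label{lin}
\gamma=h(J_0\cdot,\cdot)+O_k(r^{-\mu}),\qquad \dv\dv h-\Delta\tr h=O_{k-2}(r^{-\nu-2}).
\end{equation}
Then $\m(h)$ exists and $\gamma=\m(h)\,dd_0^cG+O_k(r^{-\mu})$.
\end{lem}

\begin{proof}
Put $u=\tr h$ and $B=\gamma-h(J_0\cdot,\cdot)$, and let $e_i$ be a $g_0$-orthonormal frame. Since $\gamma$ is closed,
\[
0=\sum_id\gamma(e_i,J_0e_i,Y)=2\sum_i(\nabla_{e_i}\gamma)(J_0e_i,Y)+\sum_i(\nabla_Y\gamma)(e_i,J_0e_i).
\]
Substituting $\gamma=h(J_0\cdot,\cdot)+B$ gives
\begin{equation}\label{bianchi}
\dv h=\tfrac12du+\dv S,\qquad S=B(J_0\cdot,\cdot)+\tfrac12\sum_iB(e_i,J_0e_i)\,g_0=O_k(r^{-\mu}).
\end{equation}
By \eqref{lin}, $\Delta u=2\dv\dv S+O_{k-2}(r^{-\nu-2})$. Lemma \ref{function} gives $u=cr^{2-2n}+O_k(r^{-\mu})$. Hence
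\[
\dv h-du=(n-1)c\,r^{1-2n}dr+O(r^{-\mu-1}).
\]
So the limit \eqref{mass} exists and equals $\frac{(n-1)c}{2(2n-1)}$. By \eqref{G}, this says
\begin{equation}\label{trace}
\tfrac12u=\m(h)\,\Delta G+O_k(r^{-\mu}).
\end{equation}

Next, $\gamma=-h(\cdot,J_0\cdot)+O_k(r^{-\mu})$, because $\gamma$ is skew and $h$ is symmetric. So \eqref{bianchi} gives $\dv\gamma=\frac12d_0^cu+O_{k-1}(r^{-\mu-1})$. The K\"ahler identities give $\dv dd_0^cG=d_0^c\Delta G$. By \eqref{trace}, the closed form $\gamma-\m(h)\,dd_0^cG$ therefore has divergence $O_{k-1}(r^{-\mu-1})$. It decays at the rate $\min\{\tau,2n-2\}>n-1$, so Lemma \ref{twoform} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Put $h=g_2-g_1$ and $\gamma=\omega_2-\omega_1$, and suppose that $h=O_k(r^{-a})$. Then
\[
\gamma-h(J_0\cdot,\cdot)=g_2\big((J_2-J_1)\cdot,\cdot\big)+h\big((J_1-J_0)\cdot,\cdot\big)=O_k(r^{-\mu})+O_k(r^{-a-\tau}).
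\]
The linearization of scalar curvature at a metric $g$ is
\[
h\mapsto\dv_g\dv_gh-\Delta_g\tr_gh-\langle\Ric g,h\rangle_g.
\]
Integrating it along $g_1+th$, $0\leq t\leq1$, and using $\Ric g_0=0$, we get
\[
0=R_2-R_1=\dv\dv h-\Delta\tr h+O_{k-2}(r^{-a-\tau-2}).
\]
Thus \eqref{lin} holds with $\nu=a+\tau$ and with any exponent $\mu'\in(2n-2,\mu]$ smaller than $a+\tau$.

First take $a=\tau$. Such a $\mu'$ exists because $2\tau>2n-2$. Lemma \ref{linear} shows that $\gamma$, and hence $h$, is $O_k(r^{2-2n})$. Now take $a=2n-2$. Since $a+\tau>2n-1\geq\mu$, Lemma \ref{linear} applies with $\mu'=\mu$.
\end{proof}

\section{Expansion of AC K\"ahler Metrics}

\subsection{Proof of Theorem \ref{main} (i)}
Let $m=\m(g_2-g_1)=\m(g_2)-\m(g_1)$. Theorem \ref{comp} with $\mu=2n-1$ gives
\begin{equation}\label{diff}
\omega_2-\omega_1=m\,dd_0^cG+O_k(r^{1-2n}).
\end{equation}
Since $\tau>1$, we have $dd^cG-dd_0^cG=O_{k-1}(r^{1-2n})$. Let $\Lambda$ be the contraction with $\omega_1$, so that $\Delta_{g_1}=\Lambda dd^c$. By Lemma \ref{solve} there is $\psi=O_{k+1}(r^{3-2n})$ with
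\begin{equation}\label{psi}
\Lambda dd^c\psi=\Lambda(\omega_2-\omega_1-m\,dd^cG).
\end{equation}
If $J-J_0=O_{k+1}(r^{-\tau})$, the coefficients and right side of \eqref{psi} are controlled in $C^{k,\alpha}$, and Schauder estimates give $\psi=O_{k+2}(r^{3-2n})$.

Put $\varphi=mG+\psi$ and $\eta=\omega_2-\omega_1-dd^c\varphi$. Then $\eta=O(r^{1-2n})$ is an exact primitive real $(1,1)$-form. Write $\eta=d\theta$. After subtracting an exact form from $\theta$, we may assume that $\theta(\partial_r)=0$ for large $r$. Then $\Lie_{\partial_r}\theta=\iota_{\partial_r}\eta$ has $g_L$-norm $O(r^{2-2n})$, which is integrable in $r$. So $\theta$ is bounded in the $g_L$-norm, that is, $\theta=O(r^{-1})$. Primitivity and Stokes' theorem give
\[
(n-2)!\int_{\{r\leq t\}}|\eta|_{g_1}^2\,dV_1=-\int_{\{r=t\}}\theta\wedge\eta\wedge\omega_1^{n-2}=O(t^{-1}).
\]
Hence $\eta=0$.

It remains to prove the integral formula in \eqref{mdiff}. Let $F=\log(\omega_2^n/\omega_1^n)$. By \eqref{diff}, $F=m\Delta G+O_1(r^{1-2n})$. The Ricci forms satisfy $\rho_2=\rho_1-\frac12dd^cF$, and $R\,dV=\frac2{(n-1)!}\rho\wedge\omega^{n-1}$. Therefore
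\[
R_2dV_2-R_1dV_1=-\Delta_{g_2}F\,dV_2+\frac2{(n-1)!}\,d\Big(d^c\varphi\wedge\rho_1\wedge\sum_{j=0}^{n-2}\omega_1^j\wedge\omega_2^{n-2-j}\Big).
\]
Integrate over $\{r\leq t\}$. The last term contributes $O(t^{-\tau})$, since $d^c\varphi=O(r^{3-2n})$ and $\rho_1=O(r^{-\tau-2})$. By \eqref{G}, the integral of the first term tends to $2(2n-1)\vol(L)\,m$. \qed

\subsection{Proof of Theorem \ref{main} (ii)}
Apply Theorem \ref{comp} to $(g_0,J_0)$ and $(g,J)$, with $\mu=\min\{\sigma,2n-1\}$. Replacing $d_0^c$ by $d^c$ changes $dd_0^cr^2$ and $dd_0^cG$ by $O_{k-1}(r^{-\sigma})$. \qed

\subsection{Proof of Theorem \ref{main} (iii)}
If $n=2$, the Einstein $3$-manifold $L$ has constant curvature $1$, so the cone is flat. A flat cone is $(\CC^n\setminus\{0\})/\Gamma$ with $\Gamma\subset U(n)$ finite. We may assume that $\tau<2n-1$.

Lift $g$ to the cover of the end and extend it to a $\Gamma$-invariant metric on $\RR^{2n}$. The standard coordinates satisfy $\Delta_gx^p=O_{k-1}(r^{-\tau-1})$. By Lemma \ref{solve} there are harmonic functions $x^p+v^p$ with $v=O_{k+1}(r^{1-\tau})$, and $v$ is equivariant by uniqueness. They form a new chart at infinity in which \eqref{ac} still holds. The mass is unchanged, because for integrable scalar curvature it is the same in all charts with $g-g_0=O_2(r^{-\tau})$ and $\tau>n-1$ \cite{Ba,Ch}. From now on, $x^p$ denotes the harmonic coordinates.

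The rows of $J-J_0$ are the $1$-forms
\[
\xi=dx^p\circ(J-J_0)=-d^cx^p-d(x^p\circ J_0).
\]
The functions $x^p$ and $x^p\circ J_0$ are $g$-harmonic. By the K\"ahler identities, $\xi$ is coclosed and Hodge-harmonic for $g$. So if $\xi=O_k(r^{-a})$, then
\[
\Delta\xi=O_{k-2}(r^{-a-\tau-2}),\qquad\dv\xi=O(r^{-a-\tau-1}).
\]
Let $2n-2<\mu\leq2n-1$ with $\mu<a+\tau$. Lemma \ref{function}, applied with $S=0$ to each component, gives
\[
\xi=r^{2-2n}\sum_qc_q\,dx^q+O_k(r^{-\mu}).
\]
The first term has divergence $(2-2n)r^{-2n}\sum_qc_qx^q$, so all $c_q$ vanish. (Leading terms are removed in the same way in \cite[Section 3]{HV}.) Taking first $a=\tau$ and then $a=2n-2$, we obtain $J-J_0=O_k(r^{1-2n})$. \qed

\section{Two Examples}

The examples justify remarks (a) and (b) of the introduction. They are not needed for the proofs above.

\begin{ex}\label{counter}
We construct two metrics on $\CC^2$ that satisfy the hypotheses of Theorem \ref{main} (i) and have $m\neq0$. We use the classical $U(2)$-invariant ansatz, as in \cite{Le}. Let $t=\log|z|^2$ and $\omega=i\partial\bar\partial f(t)$, and put $x=\dot f$ and $y=\dot f\ddot f$. Then $\omega>0$ when $x,y>0$. The Ricci form is $i\partial\bar\partial(2t-\log y)$, and the contraction of $i\partial\bar\partial\phi(t)$ with $\omega$ is $y^{-1}\frac d{dt}(x\dot\phi)$. So the equation $R=2s(t)$ is equivalent to
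\[
\dot x=y/x,\qquad\dot y=(2-w/x)\,y,\qquad\dot w=sy.
\]

Take $s\geq0$ smooth, supported in $(-\epsilon,0)$, with integral $1$. For $a\in(0,4)$, start with the flat solution $(x,y,w)=(ae^t,a^2e^{2t},0)$ for $t\leq-\epsilon$. On $[-\epsilon,0]$, $w$ stays bounded and $x,y$ change by $O(\epsilon)$. Hence $(x,y,w)(0)\to(a,a^2,a^2)$ as $\epsilon\to0$. This limit and those below are locally uniform in $a$.

For $t\geq0$, $w$ is constant and $dy/dx=2x-w$. So $y=x^2-wx+v$ for a constant $v$, and $v\to a^3$. Since $a^4<4a^3$, this quadratic is positive for small $\epsilon$. The solution is then global, and $\dot x=x-w+v/x$ gives $x=be^t+w+O(e^{-t})$, where
\[
\log b=\log x(0)-\int_{x(0)}^\infty\Big(\frac{\xi}{\xi^2-w\xi+v}-\frac1\xi\Big)d\xi.
\]
We obtain a smooth K\"ahler metric on $\CC^2$ with
\[
\omega=i\partial\bar\partial\big(b|z|^2+w\log|z|^2\big)+O(|z|^{-4}),
\]
and with the corresponding estimates for all derivatives.

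As $\epsilon\to0$, $b$ tends to the positive continuous function $b_0(a)$ obtained by putting $(x(0),w,v)=(a,a^2,a^3)$. The integrand is then nonnegative, so $b_0(a)\leq a$. As $a\to4$ the quadratic tends to $(\xi-8)^2$, so $b_0(a)\to0$ by Fatou's lemma. Thus $b_0-\frac12b_0(2)$ changes sign on a compact interval $I_1\subset(0,2)$ and on a compact interval $I_2\subset(2,4)$.

For small $\epsilon$ there are therefore $a_j\in I_j$ with the same value $b=\frac12b_0(2)$, and $w_1\neq w_2$ because $w_j$ is close to $a_j^2$. The two metrics are cohomologous. They approach the same flat metric with $\tau=2$, and they have the same compactly supported scalar curvature $2s$. Yet
\[
\omega_2-\omega_1=(w_2-w_1)\,i\partial\bar\partial\log|z|^2+O(|z|^{-4})
\]
is not $o(r^{-2})$.
\end{ex}

\begin{ex}\label{chart}
Let $2n-2<\sigma<2n-1$. Pull back the flat K\"ahler structure of $\CC^n$ by a diffeomorphism equal to $z\mapsto(1+r^{-\sigma})z$ for large $r$. Then $g-g_0$ and $J-J_0$ are $O_k(r^{-\sigma})$ for every $k$, and the mass is zero. On each large sphere, $\omega$ restricts to $(1+r^{-\sigma})^2\omega_0$. So the exponent $\sigma$ in Theorem \ref{main} (ii) cannot be improved. For $n=2$ we may take $\tau=\sigma>3/2$, and the remainder is not $O(r^{-3})$ until the chart is changed.
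\end{ex}

\begin{thebibliography}{99}

\bibitem{AC} C. Arezzo and K. Corrales, \emph{On the ADM mass of K\"ahler scalar flat ALE metrics}, arXiv:2101.00481.

\bibitem{AP} C. Arezzo and F. Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math. 196 (2006), 179--228.

\bibitem{BKN} S. Bando, A. Kasue and H. Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. 97 (1989), 313--349.

\bibitem{Ba} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986), 661--693.

\bibitem{Ch} P. Chru\'sciel, \emph{Boundary conditions at spatial infinity from a Hamiltonian point of view}, in Topological Properties and Global Structure of Space-Time, Plenum, 1986, 49--59.

\bibitem{CH} R. Conlon and H.-J. Hein, \emph{Asymptotically conical Calabi--Yau manifolds, I}, Duke Math. J. 162 (2013), 2855--2902.

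\bibitem{HV} J. Han and J. Viaclovsky, \emph{Deformation theory of scalar-flat K\"ahler ALE surfaces}, arXiv:1605.05267.

\bibitem{HL} H.-J. Hein and C. LeBrun, \emph{Mass in K\"ahler geometry}, Comm. Math. Phys. 347 (2016), 183--221.

\bibitem{Jo} D. Joyce, \emph{Compact Manifolds with Special Holonomy}, Oxford University Press, 2000.

\bibitem{Le} C. LeBrun, \emph{Counter-examples to the generalized positive action conjecture}, Comm. Math. Phys. 118 (1988), 591--596.

\bibitem{Ob} M. Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan 14 (1962), 333--340.

\bibitem{Y1} Q. Yao, \emph{Mass and expansion of asymptotically conical K\"ahler metrics}, arXiv:2206.06505 (2022); Math. Ann. 393, 3479--3512.

\bibitem{Y2} Q. Yao, \emph{Uniqueness of scalar-flat ALE K\"ahler metrics}, arXiv:2611.03736.

\end{thebibliography}

\end{document}
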